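\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the two cities theorem]
{A short proof of the two cities theorem\\ for the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u+\xi u$ on $(0,\infty)\times\Z^d$, starting
from a unit mass at the origin, where the potential $\xi$ is i.i.d.\ Pareto with
parameter $\alpha>d$. The two cities theorem of K\"onig, Lacoin, M\"orters and
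Sidorova says that, almost surely, two lattice sites carry asymptotically all
of the mass. We give a short proof whose only input is the Feynman--Kac formula.
It compares potentials that differ at one site, and it needs no variational
problem, path counting or spectral theory. The proof also shows that the
proportion of mass outside the two sites is $t^{-d/(\alpha-d)+o(1)}$, and that
one site suffices in probability.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The parabolic Anderson model and localization}

Given independent, identically distributed random variables
$(\xi(z)\colon z\in\Z^d)$, the \emph{parabolic Anderson model} is the equation
\begin{equation}\label{pam}
\begin{aligned}
\partial_tu(t,z)&=\Delta u(t,z)+\xi(z)u(t,z),&&t>0,\ z\in\Z^d,\\
u(0,z)&=\mathbf 1_0(z),&&z\in\Z^d,
\end{aligned}
\end{equation}
with $\Delta f(z)=\sum_{y\sim z}[f(y)-f(z)]$. The Laplacian spreads mass out,
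while the potential makes it grow fastest at high peaks. At large times the
total mass
\[
U(t)=\sum_{z\in\Z^d}u(t,z)
\]
is therefore expected to sit on a few small islands. This effect is called
\emph{intermittency}; see \cite{GM90,K16} for background.

For potentials with double-exponential or somewhat heavier tails, the islands
were described by G\"artner, K\"onig and Molchanov \cite{GKM07}. For polynomial
tails, the growth of $U(t)$ was determined by van der Hofstad, M\"orters and
Sidorova \cite{HMS08}, and a finer expansion for the heaviest of these tails
appears in \cite{S26}. K\"onig, Lacoin, M\"orters and Sidorova \cite{KLMS09}
proved that with polynomial tails two single sites are almost surely enough.
This is their \emph{two cities theorem}. Localization at one site in probability
had been obtained before in \cite{KMS06}.

The proof in \cite{KLMS09} approximates $\frac1t\log U(t)$ by the maximum of an
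explicit random functional, and separates the largest value of that functional
from the third largest. The approximation has to be finer than this separation.
This calls for counting paths, erasing loops and controlling order statistics,
after which spectral estimates are applied in three separate cases. Archer and
Pein \cite{AP22} adapt the same strategy to critical Galton--Watson trees.
Caravenna, Carmona and P\'etr\'elis \cite{CCP12} give a simpler argument for a
discrete-time model. It too rests on an explicit functional, and it uses that
each step takes a unit of time, which fails for \eqref{pam}.

In the present paper we prove the two cities theorem without finding the
asymptotics of $\log U(t)$, even to leading order. We show instead that three
sites can share the mass only if the potential at the highest of them is tuned
very finely, and that such tuning is unlikely.

\subsection{Results for Pareto-distributed potential}

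Throughout, $d\ge1$, $\alpha>d$ and
\[
\Prob(\xi(z)>x)=x^{-\alpha}\quad\text{for }x\ge1,
\qquad\qquad q=\frac d{\alpha-d}.
\]
Let $u$ be the unique nonnegative solution of \eqref{pam}. We denote by
$Z_t^{(1)}\ne Z_t^{(2)}$ the sites of the largest and second largest value of
$u(t,\cdot)$, breaking ties by a fixed enumeration of $\Z^d$. They exist
because almost surely $U(t)<\infty$ for all $t$, as the proof will confirm.

\begin{theorem}[Two cities theorem]\label{main_as}
Almost surely,
\[
\lim_{t\to\infty}\frac{u(t,Z_t^{(1)})+u(t,Z_t^{(2)})}{U(t)}=1.
\]
More precisely, the ratio is almost surely at least $1-t^{-q+o(1)}$.
\end{theorem}

\begin{remark}
The first assertion is \cite[Theorem~1.1]{KLMS09}. The rate is not stated
there. It is optimal, see Remark~\ref{sharp}.
\end{remark}

The same argument gives \cite[Theorem~1.2]{KLMS09}.

\begin{theorem}[One point localization in probability]\label{main_w}
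As $t\to\infty$, the ratio $u(t,Z_t^{(1)})/U(t)$ tends to one in probability.
\end{theorem}

\begin{remark}
The functional in \cite{KLMS09} also locates the concentration sites, and leads
to a separate limit law for their position \cite[Theorem~1.3]{KLMS09}. We
neither use nor reprove that result.
\end{remark}

\subsection{Overview: the strategy of the proof}

Under $\P_x$, let $(X_s\colon s\ge0)$ be the random walk with generator $\Delta$
started at $x$. It jumps at rate $2d$ to a uniformly chosen neighbor. Write
$X[0,t]$ for the set of sites visited up to time $t$, and
$W_t=\exp\{\int_0^t\xi(X_s)\,ds\}$ for the \emph{weight} of the path. The one
result that we quote is \cite[Theorem~2.1]{GM90}: for $\alpha>d$, almost surely,
\eqref{pam} has a unique nonnegative solution, given by the Feynman--Kac formula
\begin{equation}\label{FK}
u(t,z)=\E_0[W_t;\,X_t=z].
\end{equation}

We treat all times in an interval $[T,2T]$ at once. To each high peak $z$ we
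attach the mass $m_z(t)$ of the paths that end at $z$ and visit no higher site.
These masses add up to nearly $U(t)$, and we call $z$ a \emph{city} when its
share is not negligible. Suppose that $x,y,z$ are cities at the same time, with
$\xi(x)<\xi(y)<\xi(z)$. We observe three things.
\begin{itemize}
\item The functions $m_x$ and $m_y$ do not depend on $\xi(z)$, as long as it
stays above $\xi(y)$.
\item They grow at very different rates, so $x$ and $y$ can both be cities only
in a short window of time, which does not depend on $\xi(z)$.
\item Within this window, increasing $\xi(z)$ by one increases the total mass so
much that $y$ is no longer a city.
\end{itemize}
Hence, given the rest of the potential, $\xi(z)$ is confined to an interval of
length one. High peaks have size about $T^q$, so this has polynomially small
probability.

Several ingredients are borrowed. Paths are sorted by their highest site in
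\cite[Section~4]{KLMS09}, and discrete-time versions of $m_z$ occur in
\cite[Section~3]{CCP12}. Lemma~\ref{decay} follows the time reversal argument of
\cite[Theorem~4.1]{GKM07} and \cite[Lemmas~2.3 and~2.4]{KLMS09}, with the
principal eigenvalue replaced by a comparison with a path that stays put, as in
\cite[Section~3.1]{CCP12}. Lemma~\ref{crude} is a rough form of bounds in
\cite{HMS08}. Varying one value of the potential and using the bound on its
density is familiar from the Wegner estimate \cite{W81}. What appears to be new
is the comparison argument in the three points above.

Section~\ref{s_pre} collects elementary estimates, and Section~\ref{s_mass}
shows that the cities carry the mass. Theorems~\ref{main_as} and~\ref{main_w}
are proved in Sections~\ref{s_as} and~\ref{s_weak}, respectively.

\section{Notation and preliminary results}\label{s_pre}

Fix $0<\eps<\min\{1,q\}/(16\alpha)$. Constants $c,C>0$ depend only on
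$d,\alpha,\eps$, and $T$ always exceeds a threshold depending only on these
parameters. Let $|\cdot|$ be the $\ell^1$-norm, and put
\[
a=T^{q-\eps},\qquad b=T^{q+\eps},\qquad g=T^{q-6\alpha\eps},\qquad
\rho=b\sqrt T,\qquad B=\{z\in\Z^d\colon|z|\le bT\}.
\]
The relevant peaks will lie in $B$ and have heights between $a$ and $b$. They
will be separated by $g$ in height and by $\rho$ in space. Since $\alpha>1$,
our choice of $\eps$ gives
\begin{equation}\label{scales}
g\to\infty,\qquad g=o(a),\qquad\rho=o(aT),\qquad (b/g)\log T=o(\sqrt T)
\end{equation}
as $T\to\infty$. Let $H=\{z\in B\colon\xi(z)>a\}$ be the set of \emph{high}
sites. As $d(q+1)=\alpha q$, its expected size is
\begin{equation}\label{N}
N:=a^{-\alpha}\,\#B\le CT^{(\alpha+d)\eps}\le CT^{2\alpha\eps}.
\end{equation}

\subsection{Good potentials}

We call $\xi\colon\Z^d\to[1,\infty)$ \emph{good} (for $T$) if
\begin{itemize}
\item[(G1)] $\xi(z)\le\max\{b,|z|/T\}$ for all $z\in\Z^d$, so that in
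particular $\xi\le b$ on $B$;
\item[(G2)] $\xi(z)\ge3a$ for some $z$ with $|z|\le r:=aT/(\log T)^2$;
\item[(G3)] $|\xi(y)-\xi(z)|\ge g$ for all $z\in H$ and $y\in B\setminus\{z\}$;
\item[(G4)] $|y-z|\ge\rho$ for all distinct $y,z\in H$.
\end{itemize}

\begin{lemma}\label{good}
$\Prob(\xi\text{ is not good})\le CT^{-c}$.
\end{lemma}

\begin{proof}
Recall that $q(\alpha-d)=d$. By a union bound, (G1) fails with probability at
most
\[
\sum_{z\in\Z^d}\max\{b,|z|/T\}^{-\alpha}\le CT^db^{d-\alpha}
=CT^{-\eps(\alpha-d)}.
\]
By independence, (G2) fails with probability at most
\[
\exp\{-cr^da^{-\alpha}\}=\exp\{-cT^{\eps(\alpha-d)}(\log T)^{-2d}\}.
\]
The Pareto density is at most $Ca^{-\alpha-1}$ on $[a-g,\infty)$. Summing over
pairs of sites, we find that (G3) and (G4) fail with probabilities at most
\begin{align*}
C(\#B)^2a^{-\alpha}\,ga^{-\alpha-1}&=CN^2g/a\le CT^{-\alpha\eps},\\
C(\#B)\,\rho^da^{-2\alpha}&\le CN^2T^{-d/2}\le CT^{-1/4},
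\end{align*}
respectively.
\end{proof}

\subsection{Growth and decay estimates}

All remaining lemmas and propositions are deterministic. They concern potentials
$\xi\colon\Z^d\to[1,\infty)$, with $u$ defined by \eqref{FK}. For $z\in B$, let
$D_z=\{y\in B\colon\xi(y)\le\xi(z)\}$ and
\begin{align*}
v(t,z)&=\E_0[W_t;\,X_t=z,\ X[0,t]\subset B],\qquad V(t)=\sum_{z\in B}v(t,z),\\
m_z(t)&=\E_0[W_t;\,X_t=z,\ X[0,t]\subset D_z].
\end{align*}
Clearly $m_z(t)\le v(t,z)\le u(t,z)$, and hence
$\sum_{z\in B}m_z(t)\le V(t)\le U(t)$. The functions $m_z$ and $V$ are
continuous in $t$, by dominated convergence.

For $0\le s\le t$, the walk makes no jump during $[s,t]$ with probability
$e^{-2d(t-s)}$. Moreover $\xi\le\xi(z)$ on $D_z$. The Markov property at time
$s$ therefore gives
\begin{equation}\label{mgrowth}
e^{(\xi(z)-2d)(t-s)}\,m_z(s)\le m_z(t)\le e^{\xi(z)(t-s)}\,V(s).
\end{equation}
Under (G1) we get $e^{-2d(t-s)}V(s)\le V(t)\le e^{b(t-s)}V(s)$ in the same way.
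Since $b\ge2d$, this implies
\begin{equation}\label{Vgrowth}
V(t)\le e^{b|t-s|}\,V(s)\qquad\text{for all }s,t\ge0.
\end{equation}

The next lemma shows that $v(t,\cdot)$ decays exponentially away from the high
sites, up to an additive error.

\begin{lemma}\label{decay}
If $\xi$ satisfies \textup{(G3)}, then for all $t\ge0$ and $x\in B$,
\[
v(t,x)\le e^{at}\,\P_0(X_t=x)+\sum_{z\in H}m_z(t)\Big(\frac{2d}g\Big)^{|x-z|}.
\]
\end{lemma}

\begin{proof}
The first term bounds the contribution of the paths in $B$ that avoid $H$. Any
other path in $B$ has a highest site $z\in H$ and stays in $D_z$. Let $\tau$ be
the hitting time of $z$. We reverse time, apply the strong Markov property at
$\tau$, and reverse the part after $\tau$ once more. This gives
\begin{align*}
\E_0[W_t;\,X_t=x,\ z\in X[0,t]\subset D_z]
&=\E_x[W_t;\,X_t=0,\ z\in X[0,t]\subset D_z]\\
&=\E_x[W_\tau\,m_z(t-\tau);\,\tau\le t,\ X[0,\tau]\subset D_z].
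\end{align*}
In the last expectation, $W_\tau\le e^{(\xi(z)-g)\tau}$ by (G3), and
$m_z(t-\tau)\le e^{-(\xi(z)-2d)\tau}m_z(t)$ by \eqref{mgrowth}. It is therefore
at most $m_z(t)\,\E_x[e^{-(g-2d)\tau}]$. The walk needs at least $|x-z|$ jumps to
reach $z$, and its holding times are independent exponential variables of rate
$2d$. Hence $\E_x[e^{-(g-2d)\tau}]\le(2d/g)^{|x-z|}$.
\end{proof}

\section{Total mass of the solution}\label{s_mass}

In this section we reduce $U(t)$ to the masses of the cities. Two rough bounds
are enough.

\begin{lemma}\label{crude}
If $\xi$ is good and $t\in[T,2T]$, then $V(t)\ge e^{2at}$ and
$U(t)-V(t)\le e^{at}$.
\end{lemma}

\begin{proof}
Take $z$ as in (G2) and fix a shortest lattice path from $0$ to $z$; it lies in
$B$. With probability $e^{-2dt}/|z|!$, the walk runs through this path during
$[0,1]$ and then rests at $z$ until time $t$. Since $a\to\infty$ and
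$r\log r=o(aT)$,
\[
V(t)\ge\exp\{3a(t-1)-2dt-r\log r\}\ge e^{2at}.
\]

The number $J$ of jumps up to time $t$ is Poisson with mean $2dt$. A path that
leaves $B$ has $J>bT$, so by (G1) the potential along it is at most $J/T$. Its
weight is then at most $e^{2J}$, and
\[
U(t)-V(t)\le\E_0[e^{2J}]=\exp\{2d(e^2-1)t\}\le e^{at}.\qedhere
\]
\end{proof}

Put $\eta=1/(g\,\#B)$ and note that $\log(1/\eta)\le C\log T$. We call $z$ a
\emph{city at time} $t\in[T,2T]$ if
\[
z\in H\qquad\text{and}\qquad m_z(t)>\eta V(t).
\]

\begin{prop}\label{cities}
Let $\xi$ be good, let $t\in[T,2T]$, and let $\mathcal C_t$ be the set of cities
at time $t$. Then
\[
\sum_{z\in\mathcal C_t}u(t,z)\ge\Big(1-\frac Cg\Big)U(t).
\]
\end{prop}

\begin{proof}
Sum the bound of Lemma~\ref{decay} over $x\in B$. Using Lemma~\ref{crude} and
$\sum_{x\ne0}(2d/g)^{|x|}\le C/g$, we obtain
\[
U(t)\le e^{at}+V(t)\le2e^{at}+\frac Cg\,V(t)+\sum_{z\in H}m_z(t).
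\]
Here $e^{at}\le e^{-aT}V(t)\le U(t)/g$, again by Lemma~\ref{crude}. In the last
sum, the sites that are not cities contribute at most
$\eta V(t)\,\#B\le U(t)/g$, and a city $z$ contributes at most $u(t,z)$.
\end{proof}

\section{Almost sure localization in two points}\label{s_as}

It remains to rule out three simultaneous cities. In Section~\ref{s_red} we
state two comparison results and deduce Theorem~\ref{main_as}. They are proved
in Sections~\ref{s_time} and~\ref{s_height}.

\subsection{Reduction to two comparisons}\label{s_red}

Let $\xi$ and $\tilde\xi$ be good potentials that agree away from one site
$z\in B$, and let $t,\tilde t\in[T,2T]$. Quantities computed from $\tilde\xi$
carry a tilde. A \emph{common city} is a site that is a city for $\xi$ at time
$t$ and also for $\tilde\xi$ at time $\tilde t$. The key observation is that,
for $y\in B$,
\begin{equation}\label{key}
\xi(y)<\min\{\xi(z),\tilde\xi(z)\}\qquad\text{implies}\qquad
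m_y(\cdot)=\tilde m_y(\cdot).
\end{equation}
Indeed, in this case $D_y=\tilde D_y$, and this set does not contain $z$. Put
\[
\delta=\frac{2\log(1/\eta)}{g-2d}.
\]

\begin{prop}\label{time}
If $x$ and $y$ are common cities with
$\xi(x)<\xi(y)<\min\{\xi(z),\tilde\xi(z)\}$, then $|t-\tilde t|\le\delta$.
\end{prop}

\begin{prop}\label{height}
If $y$ and $z$ are common cities with $\xi(y)<\min\{\xi(z),\tilde\xi(z)\}$, and
if $|t-\tilde t|\le\delta$, then $|\xi(z)-\tilde\xi(z)|<1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main_as}]
For distinct $x,y,z\in B$, let $E_{x,y,z}$ be the event that $\xi$ is good, that
$\xi(x)<\xi(y)<\xi(z)$, and that at some time in $[T,2T]$ all three sites are
cities. It is measurable, since by continuity rational times suffice.

Fix the potential away from $z$, and consider the set of values of $\xi(z)$ for
which $E_{x,y,z}$ occurs. It is contained in $(a,\infty)$, and it is empty unless
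$\xi(x),\xi(y)>a$. Any two values in this set come with times $t$ and $\tilde t$
for which $x,y,z$ are common cities. By Proposition~\ref{time} we have
$|t-\tilde t|\le\delta$, so by Proposition~\ref{height} the two values differ by
less than one. The set thus has diameter at most one. The Pareto density is at
most $\alpha a^{-\alpha-1}$ on $(a,\infty)$, so independence gives
\[
\Prob(E_{x,y,z})\le a^{-2\alpha}\cdot\alpha a^{-\alpha-1}.
\]
By (G3), distinct cities have distinct potential values. Summing over $x,y,z$
and using \eqref{N}, we get
\[
\Prob\big(\xi\text{ is good and }\#\mathcal C_t\ge3
\text{ for some }t\in[T,2T]\big)
\le\frac{\alpha N^3}a\le CT^{7\alpha\eps-q}\le CT^{-q/2}.
\]

This bound and that of Lemma~\ref{good} are summable along $T=2^n$. By the
Borel--Cantelli lemma, almost surely, for all large such $T$ the potential is
good and there are at most two cities at each $t\in[T,2T]$. In particular
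$U(t)\le e^{bt}+e^{at}$ on these intervals, by (G1) and Lemma~\ref{crude}. As
$U$ is nondecreasing, it is finite at all times. Proposition~\ref{cities} now
yields, for all large $t$,
\[
\frac{u(t,Z_t^{(1)})+u(t,Z_t^{(2)})}{U(t)}\ge1-Ct^{-q+6\alpha\eps}.
\]
This proves the limit. The left-hand side does not depend on $\eps$, and letting
$\eps\downarrow0$ along a sequence gives the rate.
\end{proof}

\begin{remark}\label{sharp}
To see that the rate is optimal, let $\xi$ be good, $t\in[T,2T]$ and $s=1/b$.
Among any site $w$ and its neighbors there is a site
$x\notin\{Z_t^{(1)},Z_t^{(2)}\}$, and $\P_w(X_s=x)\ge se^{-2ds}$. By the Markov
property, \eqref{Vgrowth} and Lemma~\ref{crude}, the mass outside the two sites
at time $t$ is at least $se^{-2ds}V(t-s)\ge cU(t)/b$. As $\eps$ is arbitrarily
small, its proportion is almost surely equal to $t^{-q+o(1)}$.
\end{remark}

\subsection{First comparison: two cities determine the time}\label{s_time}

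\begin{proof}[Proof of Proposition~\ref{time}]
By symmetry we may assume that $h=\tilde t-t\ge0$. By \eqref{key}, the functions
$m_x$ and $m_y$ are the same for both potentials. So \eqref{mgrowth} and the
definition of a city give
\begin{align*}
e^{\xi(x)h}\,V(t)&\ge m_x(\tilde t)\ge\eta\tilde V(\tilde t)
\ge\eta\,m_y(\tilde t)\\
&\ge\eta\,e^{(\xi(y)-2d)h}\,m_y(t)\ge\eta^2e^{(\xi(y)-2d)h}\,V(t).
\end{align*}
Since $\xi(y)-\xi(x)\ge g$ by (G3), it follows that $(g-2d)h\le2\log(1/\eta)$.
\end{proof}

\subsection{Second comparison: the time determines the height}\label{s_height}

We first show that the total mass is very sensitive to the potential at a city.
The reason is that much of the mass of a city comes from paths that have spent a
long time there.

\begin{lemma}\label{raise}
Let $\xi$ be good and let $z$ be a city at time $t\in[T,2T]$. If $\tilde\xi=\xi$
away from $z$ and $\tilde\xi(z)\ge\xi(z)+1$, then
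\[
\tilde V(t)\ge\tfrac12\,\eta\,e^{\sqrt T}\,V(t).
\]
\end{lemma}

\begin{proof}
Let $\xi^\circ$ be obtained from $\xi$ by lowering the value at $z$ to $1$, and
mark the corresponding quantities by a circle. The set of high sites of
$\xi^\circ$ is $H\setminus\{z\}$, and all of them have distance at least $\rho$
from $z$, by (G4). Moreover, $\xi^\circ$ satisfies (G3) because $a-1\ge g$. We
apply Lemma~\ref{decay} to $\xi^\circ$, and then use $V^\circ\le V$,
Lemma~\ref{crude} for $\xi$, and \eqref{scales}:
\[
v^\circ(t,z)\le e^{at}+(2d/g)^\rho\,V^\circ(t)
\le\big(e^{-aT}+(2d/g)^\rho\big)V(t)\le2e^{-2\rho}\,V(t).
\]

Let $\ell$ be the time that the walk spends at $z$ during $[0,t]$. If
$\ell\le\sqrt T$, then $W_t\le e^{b\ell}W_t^\circ\le e^\rho W_t^\circ$. Hence the
paths with $\ell\le\sqrt T$ contribute at most
\[
e^\rho v^\circ(t,z)\le2e^{-\rho}V(t)\le\tfrac12\eta V(t)
\]
to $v(t,z)$, where we used $\log(1/\eta)\le C\log T$. As $z$ is a city,
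$v(t,z)\ge m_z(t)>\eta V(t)$. So the paths with $\ell>\sqrt T$ contribute at
least $\frac12\eta V(t)$. Each of them satisfies $\tilde W_t\ge e^{\sqrt T}W_t$,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{height}]
Suppose that the conclusion fails. By symmetry we may assume that
$\tilde\xi(z)\ge\xi(z)+1$. Since $y$ is a city for $\tilde\xi$ at time
$\tilde t$, we get from \eqref{key} that
\[
\eta\tilde V(\tilde t)\le\tilde m_y(\tilde t)=m_y(\tilde t)\le V(\tilde t).
\]
Applying \eqref{Vgrowth} to both potentials gives
$\eta\tilde V(t)\le e^{2b\delta}V(t)$. Together with Lemma~\ref{raise}, this
implies
\[
\sqrt T\le2b\delta+\log(2/\eta^2)\le C\,(b/g)\log T,
\]
which contradicts \eqref{scales}.
\end{proof}

\section{One point localization in probability}\label{s_weak}

At a fixed time, Proposition~\ref{height} alone rules out a second city.

\begin{proof}[Proof of Theorem~\ref{main_w}]
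Take $T=t$. For distinct $y,z\in B$, let $E_{y,z}$ be the event that $\xi$ is
good, that $\xi(y)<\xi(z)$, and that both sites are cities at time $t$. Fix the
potential away from $z$. By Proposition~\ref{height} with $\tilde t=t$, the
values of $\xi(z)$ for which $E_{y,z}$ occurs form a subset of $(a,\infty)$ of
diameter at most one. This set is empty unless $\xi(y)>a$, and so
$\Prob(E_{y,z})\le\alpha a^{-2\alpha-1}$.

Summing over $y,z$ and using Lemma~\ref{good}, we see that with probability at
least $1-CT^{-c}-\alpha N^2/a$ the potential is good and there is at most one
city at time $t$. This probability tends to one by \eqref{N}. On that event,
Proposition~\ref{cities} gives $u(t,Z_t^{(1)})\ge(1-C/g)U(t)$.
\end{proof}

\end{document}
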